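\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The diminishing process for regular polygons\\ and for the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In T\'oth's diminishing process $K_{n+1}=K_n\cap(p_{n+1}+K)$, where $p_{n+1}$ is uniformly distributed in $K_n$. We prove a limit theorem for the speed when $K=K_0$ is a regular polygon with at least four vertices. The normalization is $\sqrt n$ if the number of vertices is odd, and $n$ if it is even; the latter settles a conjecture of Kevei and V\'igh. For the unit disc, which is T\'oth's original problem, we show that $\diam K_n-1$ is almost surely of exact order $(\log n/n)^{2/3}$, and that the boundary of the limit consists of infinitely many disjoint arcs of unit radius and a Cantor set of length zero.
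\end{abstract}

\section{Introduction}

Fix a planar convex body $K$ containing the origin and put $K_0=K$. Given $K_n$, choose $p_{n+1}$ uniformly in $K_n$ and let $K_{n+1}=K_n\cap(p_{n+1}+K)$. B\'alint T\'oth proposed this process for the unit disc. The two basic questions are what the limit object $K_\infty=\bigcap_nK_n$ looks like, and how fast it is approached.

Ambrus, Kevei and V\'igh \cite{AKV} solved the one-dimensional version. Kevei and V\'igh \cite{KV} treated cubes, regular simplices and regular $k$-gons with $k$ odd. Let $\rho$ be the inradius of the $k$-gon, and let $m_n$ be the largest height of $K_n$, that is, its largest width in a direction normal to a side of $K$. Theorem 8 of \cite{KV} states that for odd $k\ge5$ and $x>0$
\[
0<\liminf_{n\to\infty}\p\{\sqrt n(m_n-\rho)>x\}\le\limsup_{n\to\infty}\p\{\sqrt n(m_n-\rho)>x\}<1 .
\]
More precise results are given there for the pentagon. For even $k$ the speed is conjectured in \cite{KV} to be $1/n$, and this is proved for the square. We know of no later progress on polygons, and of no result on the speed for the disc.

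In this paper we settle the speed for all these bodies. Section \ref{s:cont} embeds the process in a Poisson process. In Section \ref{s:even} we prove the conjecture, with a mixed exponential limit law (Theorem \ref{t:even}). In Section \ref{s:odd} we replace the bounds above by a limit theorem for every odd $k\ge5$ (Theorem \ref{t:odd}). The main step there extends the elimination of `competing heights', carried out in \cite{KV} for the pentagon. As in \cite{AKV,KV}, the limit laws arise because a height behaves like a running minimum.

Sections \ref{s:disc} and \ref{s:speed} deal with the disc. That the limit has constant width is an easy observation, for which we claim no novelty. Theorem \ref{t:shape} shows that it is a kind of Reuleaux polygon with infinitely many sides, no two of which meet. Theorem \ref{t:speed} gives the almost sure order $(\log n/n)^{2/3}$ of the speed. The lower bound is the hardest part of the paper. To obtain the logarithm we show that the places where the process is slow multiply like a supercritical branching process.

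\section{The process in continuous time}\label{s:cont}

From now on $K$ is the unit disc or a regular $k$-gon, $k\ge4$, with center $p_0=0$, circumradius $1$ and inradius $\rho$. We write $|\cdot|$ for norm, length and measure, and $h_Y$ for the support function of $Y$. The \emph{depth} of $x\in Y$ in direction $u$ is $h_Y(u)-\ip xu$, and the points of depth at most $D$ form the \emph{cap} of depth $D$. The positive constants $c,C$ may change from line to line.

Let $\Pi$ be a Poisson process of unit intensity on $\R^2\times(0,\infty)$, with natural filtration $(\F_t)$. Put $K(0)=K$. A point $(x,t)\in\Pi$ is \emph{accepted} if $x\in K(t-)$, and then $K(t)=K(t-)\cap(x+K)$. We count $p_0$ as accepted at time $0$. If $p_n$ is accepted at time $\tau_n$, then $K_n=K(\tau_n)$ is the original process. We abbreviate $W=K_\infty$. For polygons, $u_1,\dots,u_k$ are the outer unit normals of the sides, $w_i(t)$ is the width of $K(t)$ in direction $u_i$, and $m_i(n)=w_i(\tau_n)$.

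Any two accepted points are within distance $1$. By Jung's theorem they all lie in a disc of radius $1/\sqrt3<\rho-1/10$. Hence $W$ contains a disc of radius $1/10$ (compare \cite[Lemma 5]{KV}), and $n/\tau_n\to|W|$ a.s. Every point of $\Pi$ falling in $W$ is accepted. These points are dense in $W$, so $W-W\subset K$.

We use a classical planar fact \cite[Section 3.2]{Sch}: a nonempty intersection $Y$ of translates of $K$ is a Minkowski summand of $K$. Explicitly,
\begin{equation}\label{summand}
Y-Y^*=K,\qquad\text{where }Y^*=\{y:Y\subset y+K\}.
\end{equation}
For the disc, the transform $Y\mapsto Y^*$ is studied in detail by Bavaud \cite{Bav}.

Suppose now that $K=-K$, and put $P(t)=K(t)^*$. This is the intersection of all translates of $K$ containing the points accepted by time $t$. The difference of any two accepted points is in $K$, so all of them lie in $W$, and $P(t)\subset W\subset K(t)$. By \eqref{summand} we get $W-W=K$. Define the \emph{gap}
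\[
g_t(u)=h_{K(t)}(u)-h_{P(t)}(u)=h_{K(t)}(u)+h_{K(t)}(-u)-h_K(u),
\]
and the body $M(t)=(K(t)+P(t))/2$. Then $M(t)-M(t)=K$ and $h_{M(t)}=h_{P(t)}+g_t/2$. Note that no point of $\Pi$ arriving by time $t$ lies in $K(t)\setminus P(t)$.

We use L\'evy's zero--one law, and the conditional Borel--Cantelli lemma: a predictable subset of $K\times(0,\infty)$ a.s.\ contains finitely many points of $\Pi$ if and only if its measure is finite. The next two lemmas are standard in nature, and are proved in the Appendix.

\begin{lemma}\label{l:void}
Let $\Omega_n\subset K\times(0,\infty)$ be predictable sets. Suppose that on an event $E$ we have $|\Omega_n|\to\Theta<\infty$, and $|\Omega_n\cap(K\times(0,t])|\to0$ for every $t$. Then $\p(E\cap\{\Pi\cap\Omega_n=\emptyset\})\to\E(1_E\e^{-\Theta})$.
\end{lemma}

\begin{lemma}\label{l:tri}
Let $U$ be a measurable subset of a rectangle $R$. The probability that some triangle in $U$ of area at least $v$ receives no point of $\Pi$ during a given time interval of length $T$ is at most $C(|R|/v)^6\e^{-Tv/2}$.
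\end{lemma}

Applying Lemma \ref{l:tri} at integer times, we see that for $K=-K$, a.s.\ for all large $t$,
\begin{equation}\label{empty}
\text{every triangle in $K(t)\setminus P(t)$ has area at most $C\log t/t$.}
\end{equation}

\section{Regular polygons with an even number of vertices}\label{s:even}

Let $k\ge4$ be even, let $u_{i+k/2}=-u_i$, and let $s=2\sin(\pi/k)$ be the side length of $K$. Here $g_t(u_i)=w_i(t)-\rho$.

\begin{lemma}\label{l:sides}
Almost surely $W$ has $k$ sides of positive length.
\end{lemma}

\begin{proof}
One of the sides of $M(t)$ with normal $\pm u_i$ has length at least $s/2$. Together with a point of $M(t)$ at depth $g_t(u_i)/4$, it spans a triangle in $K(t)\setminus P(t)$. So \eqref{empty} gives $G_t:=\max_ig_t(u_i)=O(\log t/t)$.

Suppose that the face of $W$ with normal $u=u_i$ is a single point $z$. Then the opposite side has length $s$. Hence for large $t$ the polygon $K(t)$ has a side with normal $-u$, which means that $h_{P(t)}(u)$ is the maximum of $\ip pu$ over the accepted points. The part of $K(t)$ beyond this level is within $O(G_t)$ of $z$, so its area is integrable in $t$. Thus the maximum is eventually constant. The accepted points are dense in $W$, so $z$ is one of them.

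Let $u'$ be the normal of a side of $W$ through $z$. Let $\beta(t)$ be the minimum of $\rho-\ip{z-p}{u'}$ over the points $p$ accepted by time $t$. For large $t$ it equals $h_{K(t)}(u')-h_W(u')$. A.s.\ it is positive and tends to $0$, so it decreases infinitely often. It does so only when a point falls in a strip of area at most $2\beta(t)$. Therefore $\int^\infty\beta(t)\,dt=\infty$. The part of $K(t)$ where $\ip{x-z}{u'}>0$ has area at least $c\beta(t)$, so it receives an accepted point. This is impossible, because accepted points lie in $W$. (The Borel--Cantelli lemma is applied separately to each of the countably many choices of $z=p_a$ and $u'$.)
\end{proof}

\begin{theorem}\label{t:even}
Let $k\ge4$ be even. For any event $E$ and $x_1,\dots,x_{k/2}\ge0$,
\[
\p\bigl(E\cap\{n(m_i(n)-\rho)>x_i,\ i\le k/2\}\bigr)\to
\E\Bigl[1_E\exp\Bigl(-\frac{s\sum_i x_i}{|K_\infty|}\Bigr)\Bigr].
\]
In particular, for $x>0$,
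\[
\p\{n(m_n-\rho)\le x\}\to\E\bigl(1-\e^{-sx/|K_\infty|}\bigr)^{k/2}.
\]
\end{theorem}

\begin{proof}
Let $\Omega_n$ be the set of pairs $(y,t)$ such that $t\le\tau_n$ and, for some $i\le k/2$, the point $y$ is in the cap of $K(t-)$ of depth $x_i/n$ in direction $u_i$ or $-u_i$. The total length of the two sides orthogonal to $u_i$ tends to $s$. So the section of $\Omega_n$ at time $t$ has area $O(1/n)$ uniformly, and area $(s\sum x_i+o(1))/n$ as $t,n\to\infty$. Thus $|\Omega_n|\to s\sum x_i/|W|$.

By Lemma \ref{l:sides}, from some time on $K(t)$ has $k$ sides. Then $w_i(t)=2\rho-\max\ip{p-p'}{u_i}$, the maximum being over accepted points, and this exceeds $\rho$ a.s. A new point of depth $D<w_i-\rho$ in direction $\pm u_i$ changes $w_i$ to $\rho+D$, and $w_i$ changes in no other way. Hence, a.s.\ for large $n$, the inequalities in the theorem hold if and only if $\Pi\cap\Omega_n=\emptyset$. Lemma \ref{l:void} gives the first statement, and inclusion--exclusion the second.
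\end{proof}

\section{Regular polygons with an odd number of vertices}\label{s:odd}

Let $k\ge5$ be odd. The vertices of $K$ are the points $-u_i$. The function $\ip{\cdot}{u_i}$ is minimized on $K(t)$ at a unique vertex $A_i(t)$, and
\begin{equation}\label{sharp}
\ip{x-A_i(t)}{u_i}\ge|x-A_i(t)|\sin(\pi/k),\qquad x\in K(t).
\end{equation}
Consequently $A_i(t)$ tends to the corresponding vertex $A_i$ of $W$. The set $I_t=\{i:w_i(t)\ge\rho\}$ decreases, and eventually equals the set $I$ of indices for which the height of $W$ is $\rho$. It is never empty, since after a change caused by $p$ the body contains both $p$ and a boundary point of $p+K$. Only half-planes with normal $u_i$, $i\in I_t$, can cut the body after time $t$.

\subsection{On the limit polygon}

For $y\in W^*$, say that $W$ \emph{touches} $y+K$ in direction $u$ if $h_W(u)=\ip yu+h_K(u)$. By \eqref{summand} this means that $-u$ is an outer normal of $W^*$ at $y$. Since $W^*\supset W$ has interior points,
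\begin{equation}\label{arc}
\text{the directions in which $W$ touches $y+K$ form an arc.}
\end{equation}
It follows that \emph{the vertices $A_i$, $i\in I$, are distinct}. Indeed, if $A_i=A_j$ with $i\ne j$ in $I$, then $W$ touches $A_i+K$ in directions $u_i$ and $u_j$, hence in some direction $-u_l$. The $l$th height of $W$ is then at least $1>\rho$, contrary to $W-W\subset K$.

\begin{lemma}\label{l:freeze}
Almost surely $A_i(t)=A_i$ for all $i\in I$ and all large $t$.
\end{lemma}

\begin{proof}
Put $\Delta_t=\max_{i,j\in I_t}\ip{A_i(t)-A_j(t)}{u_j}-\rho$. If $\Delta_t\le0$, then $p+K$ contains every $A_i(t)$, $i\in I_t$, for all $p\in K(t)$, and we are done. We show that on the event that $\Delta_t>0$ for all $t$, we have $\liminf_t\p\{I\ne I_t\mid\F_t\}>0$. By L\'evy's law this event is then null. The constants below may depend on the outcome, but not on $t$.

Let $t$ be large, and let the small number $\Delta=\Delta_t>0$ be attained at $(i,j)$. Then $i\neq j$ and $\ip{A_i-A_j}{u_j}=\rho$. We claim that there is $y\in K(t)$ with
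\begin{equation}\label{y}
\begin{gathered}
|y-A_j(t)|\le C\Delta,\qquad \ip{y-A_i(t)}{u_i}\le\rho-c\Delta,\\
\ip{A_i(t)-y}{u_j}\ge\rho+c\Delta .
\end{gathered}
\end{equation}
If $\ip{A_j-A_i}{u_i}<\rho$, take $y=A_j(t)$. Otherwise $A_i-A_j$ is a vertex of the regular $2k$-gon $K\cap(-K)$. So $u_j$ and $-u_i$ make the angle $\pi/k$, and $A_i-A_j$ is orthogonal to $u_i+u_j$. The segment $A_iA_j$ is not in a side of $W$ with outer normal direction $-(u_i+u_j)$. For $k=5$ this is not a normal direction of $K$, and for $k\ge7$ the sides of $W$ have length at most $2\sin(\pi/k)<\rho$. Hence there are $q\in W$ and $c_0>0$ such that $v=q-A_j(t)$ satisfies $\ip v{u_i+u_j}\le-2c_0$ for large $t$. With $a=\ip v{u_j}\ge0$, the point $y=A_j(t)+\Delta v/(a+c_0)$ satisfies \eqref{y}; here we use $\ip{A_j(t)-A_i(t)}{u_i}\le\rho+\Delta$.

Fix $\varepsilon$ much smaller than the constant $c$ of \eqref{y}. Since $K(t)$ contains a disc of radius $1/10$, it contains discs $X$ and $Y$ of radius $c'\Delta$ lying within $\varepsilon\Delta$ of $A_i(t)$ and $y$, respectively. For $C'$ large, the set
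\[
V=\bigcup_{l\in I_t}\{p\in K(t):\ip{p-A_l(t)}{u_l}\le C'\Delta\}
\]
contains $X\cup Y$, and $X\cup Y\subset p+K$ for every $p\in K(t)\setminus V$, by the definition of $\Delta$. Also $Y\subset x+K$ for $x\in X$. For the normal $u_i$ this follows from \eqref{y}. For $u_l$ with $l\in I_t\setminus\{i\}$ it follows from \eqref{sharp}, because $A_l\ne A_i$ and $w_l(t)\to\rho$.

By \eqref{sharp}, $|V|\le C\Delta^2$. So with conditional probability bounded away from zero, $V$ receives exactly two points in the next $\Delta^{-2}$ units of time, the first in $X$ and the second in $Y$. Both are accepted. The first ensures $\ip{x-A_i(t)}{u_i}\le\rho+\varepsilon\Delta$ on the new body. The second removes all points within $(c-\varepsilon)\Delta$ of $A_i(t)$. By \eqref{sharp} the $i$th height is now at most $\rho+\varepsilon\Delta-(c-\varepsilon)\Delta\sin(\pi/k)<\rho$, so $i\notin I$.
\end{proof}

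We must also rule out some coincidences. A.s.\ each side of $K(t)$ lies on a side of exactly one $p_a+K$, and we say that it \emph{belongs to} $p_a$. Consider a relation
\[
\sum_ec_e\ip{p_{a(e)}}{u_{l(e)}}=\text{const},\qquad\text{where }\sum_ec_eu_{l(e)}=0,
\]
taken from a fixed countable family. Group its terms according to $a(e)$. Since $(p_1,\dots,p_n)$ has a density, a.s.\ the relation can hold only if every group is \emph{balanced}, meaning that the sum of its vectors $c_eu_{l(e)}$ is zero. For example, $w_i(t)=\sum c_e(\rho+\ip{p_{a(e)}}{u_{l(e)}})$ with $c_e>0$ and $\sum c_e\ge2$. Therefore a.s.
\begin{equation}\label{neq}
w_i(t)\ne\rho\qquad\text{for all $i$ and $t$.}
\end{equation}

\begin{lemma}\label{l:generic}
Almost surely the following hold for every $i\in I$.

{\rm(i)} $K(t)$ and $W$ coincide in a fixed neighborhood of $A_i$ for large $t$.

{\rm(ii)} The side of $W$ with normal $u_i$ has positive length.
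\end{lemma}

\begin{proof}
Take $t$ so large that $I_t=I$ and the conclusion of Lemma \ref{l:freeze} holds. Recall that no two of the $u_l$ are parallel. If both sides of $K(t)$ at $A_i$ belong to $p$, then $A_i=p-u_i$.

(i) Later cuts spare the set where $\ip{x-A_j}{u_j}\le\rho$ for all $j\in I$. So it suffices to exclude $\ip{A_i-A_j}{u_j}=\rho$ for $j\in I\setminus\{i\}$. Expand the left side using the two sides of $K(t)$ at $A_i$ and the two at $A_j$. By \eqref{neq} none of these has normal $u_j$, so we get four nonzero terms. A single term is not balanced, and two terms are balanced only if they come from the same side. As $A_i\ne A_j$, all four terms belong to one point $p$. Then $\rho=\ip{u_j-u_i}{u_j}=|A_i-A_j|^2/2\le1/2$, which is false. Note that we have also shown that the sides of $W$ at $A_i$ have indices outside $I$.

(ii) Suppose that the face is a vertex $z$, at which the sides with normals $u_j,u_l$ meet. Write $u_i=\alpha u_j+\beta u_l$, where $\alpha,\beta>0$ and $\alpha+\beta>1$. If $j,l\notin I$, then $w_i(t)=\rho$, contrary to \eqref{neq}. So let $j\in I$. Put $q=A_l$ if $l\in I$; otherwise let $q$ be the point to which side $l$ belongs. Then
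\[
\rho=\alpha(\rho+\ip{A_j}{u_j})+\beta(\rho+\ip q{u_l})-\ip{A_i}{u_i}.
\]
Expand each vertex using its two sides. List the terms in the order of their normals, starting from $u_j$ and turning towards $u_i$. If $l\in I$, we get two terms each from $A_j,A_i,A_l$, in this order. If $l\notin I$, we get one term from $q$, then two each from $A_j,A_i$. By \eqref{neq}, $W$ touches no $p_a+K$ in direction $u_j$. So by \eqref{arc} each group consists of consecutive terms.

The vectors of the last two terms add up to a nonzero multiple of a normal with index in $I$, while each single term has index outside $I$. Hence the last group has at least four terms. What remains is at most one term, or the two terms of $A_j$, and so it is balanced only if it is empty. Thus all terms belong to one point $p$, and
\[
\ip{z-p}{u_i}=\ip{z-p}{u_j}=\rho-1 .
\]
If $l\in I$, then also $\ip{z-p}{u_l}=\rho-1$, which forces $\alpha+\beta=1$, a contradiction. If $l\notin I$, then $\ip{z-p}{u_l}=\rho$. But $|u_i-u_j|=|A_i-A_j|\le1$, so the last display gives $|z-p|\le2(1-\rho)/\sqrt3<\rho$, again a contradiction.
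\end{proof}

\subsection{Rapidness of the process}

Let $a_i$ be the area of the triangle cut from the tangent cone of $K_\infty$ at $A_i$ by the line $\ip{x-A_i}{u_i}=1$. It takes only finitely many values.

\begin{theorem}\label{t:odd}
Let $k\ge5$ be odd. For any event $E$ and $x>0$,
\[
\p\bigl(E\cap\{\sqrt n(m_n-\rho)\le x\}\bigr)\to
\E\Bigl[1_E\prod_{i\in I}\bigl(1-\e^{-a_ix^2/|K_\infty|}\bigr)\Bigr].
\]
\end{theorem}

\begin{proof}
Fix $S\subset J\subset\{1,\dots,k\}$ and work on $E\cap\{I=J\}$. Let $\Omega_n$ be the set of pairs $(y,t)$ such that $t\le\tau_n$ and $y$ is in the cap of $K(t-)$ of depth $x/\sqrt n$ in direction $-u_i$ for some $i\in S$. Its sections have area $O(1/n)$ by \eqref{sharp}. For large $t$ and $n$ the caps are disjoint, and by Lemma \ref{l:generic}(i) their areas are $a_ix^2/n$. Hence $|\Omega_n|\to\sum_{i\in S}a_ix^2/|W|$.

By Lemma \ref{l:generic}(ii), for $i\in I$ and large $t$ the number $w_i(t)-\rho$ is the minimum of $\ip{p-A_i}{u_i}$ over the accepted points. It is positive by \eqref{neq}. So a.s.\ for large $n$, we have $\sqrt n(m_i(n)-\rho)>x$ for all $i\in S$ if and only if $\Pi\cap\Omega_n=\emptyset$. The heights with index outside $J$ are eventually below $\rho$. Apply Lemma \ref{l:void}, use inclusion--exclusion in $S$, and sum over $J$.
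\end{proof}

\section{The disc}\label{s:disc}

From now on $K$ is the unit disc. We identify $\theta$ with $u(\theta)=(\cos\theta,\sin\theta)$. The gap is $\pi$-periodic, $\max g_t=\diam K(t)-1$, and $M(t)$ and $W$ have constant width $1$.

Each of the bodies $Y=K(t),P(t),M(t),W$ is a summand of the disc. So it has a unique boundary point $x_Y(\theta)$ with outer normal $u(\theta)$, and $x_Y'=r_Yu'$, where $r_Y=h_Y''+h_Y\in[0,1]$ a.e. A cap of $Y$ of depth $D$ lies in a rectangle of area $CD^{3/2}$. For constant width $1$ we have $x_Y(\theta+\pi)=x_Y(\theta)-u(\theta)$ and $r_Y(\theta)+r_Y(\theta+\pi)=1$. If $Z\subset Y$ is a point or another of these bodies, then $d=h_Y-h_Z$ satisfies $d\ge0$ and $d''\le1$. Hence
\begin{equation}\label{lip}
\sqrt d\ \text{ is $1$-Lipschitz.}
\end{equation}
This applies to the gap, and to the depth of a fixed point.

\begin{lemma}\label{l:record}
Fix $\theta$. Almost surely, if $\theta$ is a Lebesgue point of $r_W$ and $r_W(\theta)\le1/2$, then $x_W(\theta)$ is an accepted point.
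\end{lemma}

\begin{proof}
Use coordinates with origin $x_W(\theta)$ in which $u(\theta)=(0,1)$. For rationals $d_0,c_0\in(0,1/4)$, let $H$ be the following event: every $(\xi,-d)\in W$ satisfies $\xi^2\le1.2\,d$ if $d\le d_0$, and is within distance $1-c_0$ of $(0,-1)$ if $d\ge d_0$.

The hypothesis implies $H$ for some $d_0,c_0$. Indeed, near the origin the boundary point with normal $\theta+\varphi$ has $|\xi|\le0.6|\varphi|$, so $d=\int|\tan\varphi|\,d|\xi|\ge\xi^2/1.2$. If a second point of $W$ were at distance $1$ from $(0,-1)$, the boundary would contain a unit arc starting at the origin, on which $\xi^2\sim2d$. So $c_0$ exists by compactness.

Call an accepted point a \emph{record} if it is higher than all earlier ones. Since accepted points are dense in $W$, it suffices to show that on $H$ there are finitely many records. A new record is uniform in the cap of the current body above the previous record. Let $\Delta$ be the depth of this cap; it tends to $0$ with time. Fix a small absolute constant $\eta$, and call the record \emph{good} if its depth is at most $\eta\Delta$. This has conditional probability at least $\eta^2$, so if there are infinitely many records, then infinitely many are good. By L\'evy's law it is enough to prove the following. After a good record $v$ with $\Delta$ small, the conditional probability that $H$ fails or $v$ is the last record is at least an absolute constant.

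Put $\alpha=\sqrt{\eta\Delta}$, $\alpha_j=(1+2^{-j})\alpha/2$, $D_j=16^{-j}\alpha^2$, and
\[
\Gamma_j=\{v-u(\varphi):|\varphi-\theta|\le\alpha_j\}.
\]
On $H$, every point $p=(\xi,-d)\in W$ not above the previous record is within distance $1$ of every $y\in\Gamma_0$. To see this, note that the coordinates of $y-(0,-1)$ are $O(\alpha)$ and $O(\alpha^2)$. For $d\ge d_0$ the claim follows as $\Delta$ is small. For $d\le d_0$ we have $d\ge(1-\eta)\Delta$, and so
\[
|p-y|^2\le1-d/2+C(\alpha\sqrt d+\alpha^2)\le1
\]
by the choice of $\eta$. Let $V_0$ be the part of the current body above the previous record, so that $|V_0|\le C\alpha^3$.

Divide the time after the arrival of $v$ into rounds $j=0,1,\dots$ of lengths $T_j=(j+1)32^j\alpha^{-3}$. Round $j$ \emph{succeeds} if $V_j$ receives no point, while both sets
\[
Y_j^\pm=\Bigl\{v-\varrho u(\varphi):1-D_j\le\varrho\le1,\ \tfrac{\alpha_j+\alpha_{j+1}}2\le\pm(\varphi-\theta)\le\alpha_j\Bigr\}
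\]
receive points, say $y^\pm$ with angles $\varphi^\pm$. In that case let $V_{j+1}$ be the set of points within distance $1$ of both $y^\pm$, but at distance more than $1$ from some point of $\Gamma_{j+1}$.

We estimate $|V_{j+1}|$. For $x\in V_{j+1}$ put $F(\varphi)=|x-v+u(\varphi)|^2-1$. Then $F(\varphi^\pm)\le3D_j$, and $F(\varphi)>0$ for some $\varphi$ with $|\varphi-\theta|\le\alpha_{j+1}$. Write $u(\varphi)=au(\varphi^+)+bu(\varphi^-)$, where $c2^{-j}\le a,b\le1$ and $a+b\ge1$. Then
\[
0<F(\varphi)=aF(\varphi^+)+bF(\varphi^-)-(a+b-1)|x-v|^2,
\]
whence $|F(\varphi^\pm)|\le C2^jD_j$. So $x$ lies in two annuli of width $C2^jD_j$ around unit circles whose centers are at a distance of order $\alpha$. Therefore
\[
|V_{j+1}|\le C4^jD_j^2/\alpha=C64^{-j}\alpha^3 .
\]
The sets $V_j,Y_j^+,Y_j^-$ are disjoint, and $|Y_j^\pm|\ge c32^{-j}\alpha^3$. Thus all rounds succeed with probability at least
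\[
\prod_{j\ge0}\e^{-C(j+1)2^{-j}}\bigl(1-\e^{-c(j+1)}\bigr)^2>0 .
\]
If this happens and $H$ holds, then by induction $\Gamma_j$ stays in the body throughout round $j$. Indeed, so does the convex hull of $\Gamma_j\cup\{v\}$, so $y^\pm$ are accepted, and afterwards only points of $V_{j+1}$ can cut $\Gamma_{j+1}$. Hence $v-u(\theta)\in W$, and $v$ is the last record.
\end{proof}

\begin{theorem}\label{t:shape}
For the disc, $K_\infty$ has constant width $1$ and a.s.\ infinitely many vertices, each of which is one of the points $p_n$. The unit arcs of the boundary centered at these vertices are pairwise disjoint, and their total length is the whole perimeter $\pi$. Removing their interiors from the boundary leaves a Cantor set of length zero.
\end{theorem}

\begin{proof}
By Lemma \ref{l:record} and Fubini's theorem, a.s.\ for almost every $\theta$ one of $x_W(\theta)$, $x_W(\theta+\pi)$ is an accepted point. There are countably many accepted points, so the exterior angles of $W$ at them add up to at least $\pi$. Opposite to a vertex with exterior angle $\gamma$ lies a unit arc of length $\gamma$ centered at it. The perimeter is $\pi$, so the arcs opposite to accepted vertices exhaust it, and there is no other vertex.

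A common point of two arcs would be a vertex at distance exactly $1$ from another vertex. A.s.\ no two accepted points are at distance $1$. So the closed arcs are disjoint, and since the boundary is connected, there are infinitely many. The remaining compact set has length zero and no isolated point.
\end{proof}

\section{Rapidness of the disc process}\label{s:speed}

\begin{theorem}\label{t:speed}
For the disc there are absolute constants $c,C>0$ such that a.s., for all large $n$,
\[
c\Bigl(\frac{\log n}n\Bigr)^{2/3}\le\diam K_n-1\le C\Bigl(\frac{\log n}n\Bigr)^{2/3}.
\]
The same holds for the Hausdorff distance of $K_n$ and $K_\infty$.
\end{theorem}

The Hausdorff distance lies between $\frac12\max g$ and $\max g$, and $\tau_n/n\to1/|W|$, which is bounded above and below by absolute constants. So it suffices to estimate $\max g_t$. We drop $t$ from $M(t)$ and $P(t)$ when it is fixed.

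\subsection{The upper bound}

Suppose $g_t(\theta)>2\sigma^2$. After replacing $\theta$ by $\theta+\pi$ if necessary, we have $\int_0^\sigma r_M(\theta+\varphi)\cos\varphi\,d\varphi\ge\frac12\sin\sigma$. Then the triangle
\begin{equation}\label{triangle}
x_M(\theta),\qquad x_M(\theta+\sigma),\qquad x_M(\theta)-\sigma^2u(\theta)
\end{equation}
has area at least $\sigma^3/8$. It lies in $M$, beyond the support line of $P$ in direction $\theta$. Now \eqref{empty} gives the upper bound.

\subsection{Cells and trials}

For a short interval $I$ of directions, let $3I$ be the concentric interval of triple length, and $I^\pm=3I\cup(3I+\pi)$. Let $\mu_t(I)$ be the mean of $r_{M(t)}$ over $I$. If $|I|/\ell$ is an integer, then by continuity $I$ has a subinterval of length $\ell$ with the same mean. If $g_t\le S\le|I|^2$ on $I$, then
\begin{equation}\label{mean}
|\mu_{t'}(I)-\mu_t(I)|\le C\sqrt S/|I|\qquad\text{for all }t'\ge t .
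\end{equation}
Indeed, for $Y=M(t)$ and $Y=M(t')$ the function $d=h_{K(t)}-h_Y$ satisfies $0\le d\le S$ on $I$, hence $|d'|\le2\sqrt S$ by \eqref{lip}. It remains to integrate $d''+d=r_{K(t)}-r_Y$.

The \emph{region} of $I$ is
\[
U_t(I)=\{x\in K(t):\ip x{u(\varphi)}\ge h_{P(t)}(\varphi)-|I|^2\text{ for some }\varphi\in I^\pm\}.
\]
It decreases in $t$ and increases in $I$. If $g_t\le|I|^2$ on $3I$, then by \eqref{lip} it lies in two caps of depth $C|I|^2$, so in two rectangles of area $C|I|^3$.

A \emph{trial} in $I$ from time $t$ to $t'$ is an event determined by $\F_t$ and the points of $\Pi$ in $U_t(I)\times(t,t']$. Its probability is understood conditionally on $\F_t$. Simultaneous trials in disjoint regions are conditionally independent. Suppose that we run sequences of trials in disjoint regions on a common time grid, with deterministic lower bounds on their probabilities. Then the indicators of success stochastically dominate independent Bernoulli variables with these parameters. A trial whose hypotheses are not met is replaced by the sure event.

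Let $A$ be a large power of $2$. All scales $\lambda,\Lambda,\nu$ below are powers of $2$, small in terms of $A$. Unless stated otherwise, $c,C$ do not depend on $A$. At time $t$ we call $I$
\begin{itemize}
\item a \emph{$\lambda$-window} if $|I|=A^8\lambda$ and $g_t\le A^7\lambda^2$ on $3I$;
\item \emph{$\lambda$-loose} if no two accepted points at distance more than $1-\lambda^2$ determine a direction in $I^\pm$;
\item a \emph{$\lambda$-cell} if it is a $\lambda$-loose $\lambda$-window and $|\mu_t(I)-\frac12|\le\frac18$.
\end{itemize}
A window remains a window, and by \eqref{mean} its mean never changes by more than $CA^{-4}$. Looseness, however, can be lost. Our aim is to show that the number of cells grows like a power of $1/\lambda$.

\begin{lemma}\label{l:step}
Let $\ell=|I|$, let $g_t\le S\le\ell^2$ on $3I$, and let $T>0$ and $S',\lambda^2\le S$. There are trials in $I$ from $t$ to $t+T$ with the following properties.

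{\rm(i)} The first fails with probability at most $C(\ell^2/S')^9\exp(-cTS'^{3/2})$. If it succeeds, then $g_{t+T}\le S'$ on $3I$.

{\rm(ii)} The second fails with probability at most $C\ell\lambda^2(T+T^2S^{3/2})$. If it succeeds and $I$ is $\lambda$-loose at time $t$, then $I$ is $\lambda$-loose at time $t+T$.
\end{lemma}

\begin{proof}
(i) If $g_{t+T}>S'$ somewhere on $3I$, then \eqref{triangle} gives a triangle of area $cS'^{3/2}$ in $U_t(I)$ that has received no point. Apply Lemma \ref{l:tri} to the two rectangles.

(ii) Suppose that $x,y\in K(t)$, that $1-\lambda^2<|x-y|\le1$, and that $x-y$ has direction $\varphi\in I^\pm$. Then $\ip x{u(\varphi)}>h_{P(t)}(\varphi)-\lambda^2$, and similarly for $y$ in direction $\varphi+\pi$. So both points lie in $U_t(I)$, in caps of depth $2S$.

If $y$ was accepted by time $t$, then $x$ has depth less than $\lambda^2$ in direction $\varphi$. By \eqref{lip} all such $x$ are covered by $C\ell/\lambda$ caps of depth $C\lambda^2$, of total area $C\ell\lambda^2$. For two new points, integrate first over $x$ and then over $x-y$: the set of pairs has measure at most $CS^{3/2}\ell\lambda^2$. The trial is that no such new point or new pair arrives, and the bound is the expected number of them.
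\end{proof}

The next lemma passes from a window to an arbitrarily small scale, with a loss that does not depend on that scale.

\begin{lemma}\label{l:descent}
Let $I$ be a $\lambda$-loose $\Lambda$-window at time $t$, where $\lambda\le\Lambda$. There is a sequence of consecutive trials in $I$, of total duration at most $\lambda^{-3}$, whose failure probabilities have bounds with sum at most $CA^{-3/2}$. If all of them succeed, then at the end there is a $\lambda$-loose $\lambda$-window in $I$ whose mean is within $CA^{-4}$ of $\mu_t(I)$. The durations and the bounds depend only on $A$, $\lambda$ and an upper bound for $\Lambda$.
\end{lemma}

\begin{proof}
Put $x_i=2^iA$, choose $N$ with $x_{N+1}\ge A\Lambda/\lambda$, and let
\[
\ell_i=\min\{x_i^8\lambda,|I|\},\qquad S_i=\min\{x_i^7\lambda^2,A^7\Lambda^2\},\qquad T_i=x_i^{-10}\lambda^{-3}.
\]
Start with $I_{N+1}=I$ and perform steps $i=N,\dots,0$. Before step $i$ we have a $\lambda$-loose interval $I_{i+1}$ of length $\ell_{i+1}$, with $g\le S_{i+1}$ on $3I_{i+1}$. Choose $I_i\subset I_{i+1}$ of length $\ell_i$ with the same current mean. Run both trials of Lemma \ref{l:step} in $I_i$, with $S=S_{i+1}\le\ell_i^2$, $S'=S_i$ and $T=T_i$. The first is omitted if $S_i=S_{i+1}$. The step fails with probability at most
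\[
Cx_i^{81}\e^{-c\sqrt{x_i}}+Cx_i^{-2}+Cx_i^{-3/2}\le Cx_i^{-3/2}.
\]
By \eqref{mean}, the mean changes by at most $CA^{-4}$ in total while $I_i=I$, and by at most $Cx_i^{-9/2}$ in each later step. Summing over $i$, we see that $I_0$ is the required window.
\end{proof}

\subsection{Splitting a cell}

We first find two opposite pieces of the body that only points of the region can destroy.

\begin{lemma}\label{l:free}
There is an absolute constant $b>0$ such that the following holds for large $A$. Let $I$ be a $\lambda$-loose $\lambda$-window at time $t$ with $|\mu_t(I)-\frac12|\le\frac14$, and put $\sigma=b^2\lambda$. Then there are an interval $[\theta-\sigma,\theta+\sigma]\subset I$ and a point $z$ such that the set
\[
\Sigma=\{z\pm\varrho u(\varphi):|\varrho-\tfrac12|\le\sigma^2,\ |\varphi-\theta|\le\sigma/64\}
\]
lies in $U_t(I)$, and every point of $K(t)\setminus U_t(I)$ is within distance $1$ of every point of $\Sigma$.
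\end{lemma}

\begin{proof}
Let $b$ be a small power of $2$; the constants in this proof do not depend on it. Choose $J=[\theta-\sigma,\theta+\sigma]\subset I$ with the same mean as $I$. We first show that
\begin{equation}\label{big}
g_t(\theta)\ge\sigma^2/(4b).
\end{equation}
Let $R=b\lambda$ and $J'=[\theta-R,\theta+R]$. The boundary of $P$ consists of unit arcs and of vertices, which are accepted points. Suppose that $J'$ and $J'+\pi$ contain normals at vertices $v$ and $v'$. By \eqref{lip}, $\ip{v-v'}{u(\theta)}\ge1-g_t(\theta)-2R^2$. Looseness then forces $g_t(\theta)\ge\lambda^2/2$, which implies \eqref{big}.

Otherwise we may assume by symmetry that $r_P=1$ on $J'$. There $g_t''+g_t=r_{K(t)}-r_P=2(r_M-1)$. So $g_t$ is nonnegative and concave on $J'$, and $\int_J(-g_t'')\ge\sigma$. Hence $g_t(\theta)\ge\sigma(R-\sigma)/2$, and \eqref{big} follows again.

Let $z$ be the average of $x_M(\varphi)-u(\varphi)/2$ over $J$. The construction is symmetric under $\theta\mapsto\theta+\pi$, so it suffices to consider $q=z+\varrho u(\varphi)\in\Sigma$. Regard $u(\theta)$ as vertical. The horizontal coordinate of $x_M$ is monotone and $1$-Lipschitz on $J$, and it changes by some $L\ge\frac\sigma2\cos\sigma$. Its average, which is the horizontal coordinate of $z$, therefore differs from both extreme values by at least $L^2/(4\sigma)\ge\sigma/20$. So $q$ lies horizontally between the points $x_M(\theta\pm\sigma)$, at least $\sigma/40$ from each. Vertically it is within $C\sigma^2$ of all points of $x_M(J)$. It follows that $D(s)=h_M(\theta+s)-\ip q{u(\theta+s)}$ satisfies
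\begin{equation}\label{D}
D(0)\le C\sigma^2,\qquad D(s)\ge\sigma|\sin s|/40-C\sigma^2 .
\end{equation}
Clearly $D>0$ for $s$ within $1$ of $\pi$. So $D$ can be negative only for $|s|\le C\sigma$. For such $s$, \eqref{lip} and \eqref{big} give $g_t/2\ge-D$ if $b$ is small. As $h_{K(t)}=h_M+g_t/2$, this proves $q\in K(t)$.

The directions $\psi$ with $\ip q{u(\psi)}>h_P(\psi)$ form an arc. It contains $\theta$ by \eqref{big} and \eqref{D}, so $q\in U_t(I)$. It does not contain $\theta\pm|I|$, because for large $A$
\[
D(\pm|I|)\ge cb^2A^8\lambda^2>A^7\lambda^2\ge g_t(\theta\pm|I|).
\]
So the arc lies in $3I$. Finally, let $p\in K(t)$ with $|q-p|>1$, and let $\psi$ be the direction of $q-p$. Then $\ip q{u(\psi)}>1-h_{K(t)}(\psi+\pi)=h_P(\psi)$, so $\psi\in3I$. In the same way $\ip p{u(\psi+\pi)}>h_P(\psi+\pi)$. Hence $p\in U_t(I)$.
\end{proof}

\begin{lemma}\label{l:split}
There are $\kappa_0,p_*>0$, depending only on $A$, with the following property. Under the hypotheses of Lemma \ref{l:free} there is a trial in $I$ of duration $\lambda^{-3}$ and probability at least $p_*$, after whose success $I$ contains two $\kappa_0\lambda$-windows with disjoint regions and with means within $CA^{-4}$ of $\frac12$.
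\end{lemma}

\begin{proof}
Choose $\nu=\kappa_0\lambda$ so that $\ell=A^8\nu$ satisfies $20\ell\le\sigma/32$. Divide $J_0=[\theta-\sigma/64,\theta+\sigma/64]$ and $J_0+\pi$ into intervals of length $\nu$. To each of them attach the set of points $z+\varrho u(\varphi)$ with $\varphi$ in the interval and $\frac12-\nu^2\le\varrho\le\frac12$. The trial is that each of these subsets of $\Sigma$ receives exactly one point, and the rest of $U_t(I)$ receives none. The number of sets is bounded in terms of $A$, each has area at least $c\nu^3$, and $|U_t(I)|\le CA^{24}\lambda^3$. This gives $p_*$.

The new points are within distance $1$ of each other, so by Lemma \ref{l:free} all of them are accepted. At the end of the trial we therefore have, on $J_0\cup(J_0+\pi)$,
\[
\tfrac12-2\nu^2\le h_P-\ip zu\le h_{K(t+\lambda^{-3})}-\ip zu\le\tfrac12+2\nu^2 .
\]
Take $I_1,I_2$ of length $\ell$ such that $3I_1,3I_2\subset J_0$ are at least $10\ell$ apart. They are $\nu$-windows. The function $d=h_M-\ip zu-\frac12$ satisfies $|d|\le2\nu^2$ and $|d''|\le1$ on $J_0$, so $|d'|\le C\nu$ on $I_1\cup I_2$. As $d''+d=r_M-\frac12$, the means are as stated.

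A point $x$ in both regions would have $\ip{x-z}u\ge\frac12-2\ell^2$ in a direction of $I_1^\pm$ and in one of $I_2^\pm$. These cannot be nearly opposite, so both are in $J_0$ or both in $J_0+\pi$. In the bisecting direction we get $\ip{x-z}u\ge(\frac12-2\ell^2)/\cos5\ell>\frac12+2\nu^2$, a contradiction.
\end{proof}

Although $p_*$ is tiny, a failed attempt can be repeated at a smaller scale. This makes the branching supercritical.

\begin{lemma}\label{l:branch}
For every $\eta\in(0,1/100)$ there are $A$ and $\kappa\le1/2$ with the following property. Suppose that at time $t$ there are $N$ $\Lambda$-cells with disjoint regions. Then, with conditional probability at least $1-C\eta/N$, at time $t+T$ there are at least $3N/2$ $\kappa\Lambda$-cells with disjoint regions. Here $T\le2(\kappa\Lambda)^{-3}$ is deterministic and $C$ is absolute.
\end{lemma}

\begin{proof}
Choose $A$ so that the failure bound in Lemma \ref{l:descent} is at most $\eta$, and all the errors $CA^{-4}$ above are at most $1/50$. Choose $m$ with $(1-p_*/2)^m\le\eta$.

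We define times $s_j$ and scales $\lambda_j=\kappa_j\Lambda$, for $j=1,\dots,m+1$, recursively. Put $s_1=t$. Given $s_j$, take $\kappa_j$ so small that a $\Lambda$-cell fails to be $\lambda_j$-loose at time $s_j$ with probability at most $\eta/(m+1)$, by the trial of Lemma \ref{l:step}(ii). For $j>1$ we also require $\lambda_j\le\kappa_0\lambda_{j-1}/2$. For $j\le m$, the $j$th \emph{attempt} starts at time $s_j$ and consists of the descent of Lemma \ref{l:descent} to scale $\lambda_j$, followed by the trial of Lemma \ref{l:split}. Let $s_{j+1}\le s_j+2\lambda_j^{-3}$ be the time at which it ends. The bound in Lemma \ref{l:step}(ii) is scale invariant, so the $\kappa_j$ do not depend on $\Lambda$. Put $\kappa=\kappa_{m+1}$.

Make all $m$ attempts in all $N$ cells. The $m+1$ looseness trials of a cell together form one trial, so the number of cells in which one of them fails is dominated by a binomial $(N,\eta)$ variable. The trials of an attempt all succeed with probability at least $p_*/2$. So the number of cells without a successful attempt is also dominated by a binomial $(N,\eta)$ variable.

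Each remaining cell contains two windows given by Lemma \ref{l:split}. At time $s_{m+1}$ they are $\kappa\Lambda$-loose, because their parent is. Apply Lemma \ref{l:descent} to all of them, with target scale $\kappa\Lambda$ and a common time grid. Each successful descent yields a $\kappa\Lambda$-cell, since the error in the mean is at most $3/50$. The number of failures is dominated by a binomial $(2N,\eta)$ variable.

By Chebyshev's inequality, with probability at least $1-C\eta/N$ each of the three numbers is at most $N/10$. Then there are at least $2(N-N/5)-N/10=3N/2$ new cells.
\end{proof}

\subsection{The lower bound}

Fix $\eta$ so small that $\eta+C\eta\sum_{j\ge0}(2/3)^j\le1/2$, where $C$ is the constant of Lemma \ref{l:branch}. Fix the corresponding $A,\kappa$ and a small scale $\Lambda$. Condition on $\F_{t_0}$, where $t_0$ is such that $\max g_{t_0}\le A^7\Lambda^2$. This holds a.s.\ for all large $t_0$.

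Since $\mu_{t_0}(I)+\mu_{t_0}(I+\pi)=1$, there is a $\Lambda$-window with mean $\frac12$. Only finitely many points have been accepted, no two at distance exactly $1$, so it is $\lambda$-loose for some $\lambda\le\Lambda$. Apply Lemma \ref{l:descent} once, and then Lemma \ref{l:branch} repeatedly. With conditional probability at least $1/2$ the following holds for every $j\ge0$: at a time $t_j$ determined by $\F_{t_0}$, there are at least $(3/2)^j$ cells of scale $\lambda_j=\kappa^j\lambda$ with disjoint regions.

Each of these regions has area at most $CA^{24}\lambda_j^3$. Put $D_j=c_1j\lambda_j^{-3}$, where $c_1=c_1(A)$ is so small that a given region receives no point during $(t_j,t_j+D_j]$ with probability at least $\e^{-j/10}$. The probability that all the regions receive points is at most $\exp(-(3/2)^j\e^{-j/10})$, which is summable. So a.s.\ on the above event, for every large $j$ some region stays empty. By Lemma \ref{l:free} its set $\Sigma$ survives until time $t_j+D_j$. Therefore
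\[
\diam K(t)-1\ge2b^4\lambda_j^2=2b^4(c_1j/D_j)^{2/3}\qquad\text{for }t\le D_j .
\]
For $D_{j-1}\le t\le D_j$ we have $D_j\le2\kappa^{-3}t$ and $j\sim\log t/(3\log(1/\kappa))$. Hence, for a constant $c_2>0$ depending only on $A$ and $\kappa$, the event
\[
E=\Bigl\{\liminf_{t\to\infty}\,(t/\log t)^{2/3}(\diam K(t)-1)\ge c_2\Bigr\}
\]
satisfies $\p(E\mid\F_{t_0})\ge1/2$ for all large $t_0$. By L\'evy's law $\p(E)=1$. This completes the proof of Theorem \ref{t:speed}. \qed

\section{Concluding remarks}

The limit laws in Theorems \ref{t:even} and \ref{t:odd} are mixtures over the shape of $K_\infty$, whose distribution we have not determined. For even $k$ the mixing can be removed: Theorem \ref{t:even} implies that $ns(m_n-\rho)/|K_n|$ converges in distribution to the maximum of $k/2$ independent standard exponential variables. For the pentagon, $I$ has one element by \cite[Theorem 6]{KV} and $a_i=\tan(3\pi/10)$, so Theorem \ref{t:odd} agrees with the tail bounds of \cite[Theorem 7]{KV}.

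For the disc we have not shown that $(n/\log n)^{2/3}(\diam K_n-1)$ converges. We expect that it does, with a limit related to the Hausdorff dimension of the Cantor set in Theorem \ref{t:shape}. Balls of higher dimension also remain open.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{l:void}]
Fix $L$, and stop $\Omega_n$ at the time when its measure reaches $L$. Let $\Omega_n(t)$ be the part of the stopped set up to time $t$. Then
\[
Z_n(t)=\e^{|\Omega_n(t)|}1_{\{\Pi\cap\Omega_n(t)=\emptyset\}}
\]
is a martingale bounded by $\e^L$. For $Y=1_{E\cap\{\Theta<L\}}\e^{-\Theta}$ this gives
\[
|\E YZ_n(\infty)-\E YZ_n(t)|\le2\e^L\,\E|Y-\E(Y\mid\F_t)| .
\]
For fixed $t$ we have $Z_n(t)\to1$ in probability on $E$. Letting $n\to\infty$ and then $t\to\infty$, we obtain $\E YZ_n(\infty)\to\E Y$. The difference between $YZ_n(\infty)$ and the indicator of $E\cap\{\Theta<L,\ \Pi\cap\Omega_n=\emptyset\}$ tends to $0$ boundedly. Finally let $L\to\infty$.
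\end{proof}

\begin{proof}[Proof of Lemma \ref{l:tri}]
After an affine map we may assume that $R$ is the unit square. A triangle in $R$ of area at least $v$ has inradius at least $v/2$. Shrink it by the factor $9/10$ about its incenter, and move the vertices to nearest points of a grid of mesh $cv$. If $c$ is small, the new triangle lies in the original one and has area at least $v/2$. There are at most $Cv^{-6}$ grid triangles, and each one of area at least $v/2$ is empty with probability at most $\e^{-Tv/2}$.
\end{proof}

\end{document}
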